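# A short proof of the Pomponio–Ruiz threshold theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pomponio and Ruiz found the exact frequency at which the radial Chern–Simons–Schrödinger energy with a subcubic nonlinearity becomes bounded from below. We give a short elementary proof of their theorem, including the threshold case. We write the energy exactly as an integral of one-dimensional energies over all intervals, plus a remainder that absorbs the boundary terms. This also gives a weighted coercivity estimate at the threshold.

## 1. Introduction

Fix $1<p<3$, and let $H^1_r$ be the space of real radial functions in $H^1(\mathbb R^2)$. For $u\in H^1_r$ and $\omega>0$ put

$$a(r)=\frac1{2r}\int_0^r s\,u^2(s)\,ds,\qquad 
I_\omega(u)=\int_{\mathbb R^2}\Big(\frac12|\nabla u|^2+\frac12(\omega+a^2)u^2-\frac{|u|^{p+1}}{p+1}\Big)d\xi .$$

Byeon, Huh and Seok [1] showed that critical points of $I_\omega$ give standing waves of the Chern–Simons–Schrödinger system. Define

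$$w_1(r)=\Big(\frac2{p+1}\cosh^2\frac{(p-1)r}2\Big)^{\frac1{1-p}},\qquad m=\int_{\mathbb R}w_1^2\,dr,$$

$$\omega_0=\frac{3-p}{3+p}\;3^{\frac{p-1}{2(3-p)}}\;2^{\frac2{3-p}}\Big(\frac{m^2(3+p)}{p-1}\Big)^{-\frac{p-1}{2(3-p)}}. \tag{1}$$

**Theorem 1** (Pomponio–Ruiz [2, Theorem 1.1]).

1. *If $0<\omega<\omega_0$, then $I_\omega$ is unbounded from below.*
2. *$I_{\omega_0}$ is bounded from below and not coercive, and $\inf I_{\omega_0}<0$.*
3. *If $\omega>\omega_0$, then $I_\omega$ is bounded from below and coercive.*

**Previous proofs.** The difficult part is the lower bound. The proof in [2] takes minimizers on large balls and locates their escaping mass by a level-set analysis and concentration-compactness. It derives exponential decay from the Euler–Lagrange equation, cuts off the outermost bump, and compares it with a one-dimensional limit problem. This requires classifying the solutions of that problem and proving compactness of its minimizing sequences. The case $\omega=\omega_0$ needs a second, finer cut-off argument.

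Jiang, Pomponio and Ruiz [3] extended the theorem to states with a vortex by the same scheme. I know of no other proof.

**What is new.** We replace that whole argument by a direct proof of the following inequality, which also appears to be new.

**Theorem 2.** *There are $c,C>0$, depending only on $p$, such that for all $u\in H^1_r$,*

$$I_{\omega_0}(u)\ \ge\ c\int_{\mathbb R^2}\frac{|\nabla u|^2}{1+|\xi|}\,d\xi+c\Big(\int_{\mathbb R^2}\frac{u^2}{1+|\xi|}\,d\xi\Big)^3-C .$$

The main new step is the identity (7). The proofs of Theorems 1 and 2, in Sections 2–4, use no minimizers, compactness, cut-offs or elliptic theory. Beyond calculus, they need only the density of smooth functions and the non-sharp planar Gagliardo–Nirenberg inequality. Section 5 recalls how the existence theorem of [2] follows; that deduction is not new.

**Borrowed ideas.** The one-dimensional functional and the ring-shaped test functions come from [2]. Lemma 3 uses the classical square-completion argument associated with Sz.-Nagy [4], Bogomolny and Modica–Mortola. Lemma 4(a) is a weighted version of an inequality in [1]. Localizing an energy by averaging over windows is familiar from the sliding method of Conlon, Lieb and Yau [5].

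**Notation.** Constants $C,C_i$ depend only on $p$. Single integrals without limits are over $(0,\infty)$ with respect to $dr$. Put

$$F(s)=\frac2{p+1}|s|^{p-1},\qquad e(u)=u'^2+\big(\omega_0-F(u)\big)u^2,$$

$$\langle K\rangle=\frac12\iiint_{0<x<y<z}K(x,y,z)\,u^2(x)u^2(y)u^2(z)\,dx\,dy\,dz .$$

Since $a(z)^2=\frac1{2z^2}\iint_{0<x<y<z}xy\,u^2(x)u^2(y)\,dx\,dy$, we have

$$\frac1\pi I_{\omega_0}(u)=\int r\,e(u)+\Big\langle\frac{xy}z\Big\rangle. \tag{2}$$

## 2. An inequality on intervals

Let $\gamma=\frac{p+3}{2(p-1)}$. Since $p<3$, we have $\gamma>\frac32$. For $k>0$ let $w_k(r)=k^{1/(p-1)}w_1(\sqrt k\,r)$. The explicit formula gives

$$F(w_k(0))=k,\qquad w_k'^2=\big(k-F(w_k)\big)w_k^2,\qquad 2(w_1w_1')'=(p+3)w_1'^2-(p-1)w_1^2 .$$

Integrating the last identity and rescaling, we get

$$\int_{\mathbb R}w_k^2=mk^{\gamma-1},\qquad S(k):=2\int_{\mathbb R}w_k'^2=\frac m\gamma k^\gamma. \tag{3}$$

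Formula (1) can be rewritten as

$$\omega_0=\Big(1-\frac3{2\gamma}\Big)k_0,\qquad\text{where }k_0>0\text{ is defined by}\quad m^2k_0^{2\gamma-3}=\frac6\gamma. \tag{4}$$

The function $\big(\frac34S(k)\big)^{2/3}=\frac{3k_0}{2\gamma}(k/k_0)^{2\gamma/3}$ is convex, and its tangent line at $k_0$ is $k-\omega_0$. Therefore

$$\psi(k):=S(k)-\tfrac43(k-\omega_0)_+^{3/2}\ge0\qquad\text{for all }k>0. \tag{5}$$

**Lemma 3.** *For every interval $[\alpha,\beta]$ and every $u\in C^1[\alpha,\beta]$,*

$$J_{\alpha,\beta}(u):=\int_\alpha^\beta e(u)+\frac1{12}\Big(\int_\alpha^\beta u^2\Big)^3\ \ge\ -B(u(\alpha))-B(u(\beta)),$$

*where $B(s)=C(s^2+|s|^3)$.*

*Proof.* We may assume that $A=\max|u|>0$. Put

$$k=F(A),\qquad \mu=\int_\alpha^\beta u^2,\qquad b=u(\alpha)^2+u(\beta)^2 .$$

For $|s|\le A$ let $G(s)=\int_0^s2t\sqrt{k-F(t)}\,dt$. This function is even, and $G(s)\le\sqrt k\,s^2$. The substitution $t=w_k(r)$, $r<0$, gives $2G(A)=S(k)$.

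Pointwise, $u'^2+(k-F(u))u^2\ge|(G\circ u)'|$. Integrating on each side of a maximum point of $|u|$ gives

$$\int_\alpha^\beta\Big(u'^2+\big(k-F(u)\big)u^2\Big)\ge 2G(A)-G(u(\alpha))-G(u(\beta))\ge S(k)-b\sqrt k .$$

Minimizing over $\mu\ge0$ gives $\frac1{12}\mu^3-(k-\omega_0)\mu\ge-\frac43(k-\omega_0)_+^{3/2}$. Adding the two inequalities,

$$J_{\alpha,\beta}(u)\ge\psi(k)-b\sqrt k .$$

Since $\gamma>\frac32$, there is $k_1=k_1(p)$ such that $\psi(k)\ge k^{3/2}$ for $k\ge k_1$. So $J_{\alpha,\beta}(u)\ge0$ if $k\ge\max(k_1,b)$. Otherwise (5) gives $J_{\alpha,\beta}(u)\ge-\sqrt{k_1}\,b-b^{3/2}$. ∎

## 3. Proof of Theorem 2

By Cauchy–Schwarz, the map $u\mapsto a$ is continuous from radial $L^4(\mathbb R^2)$ to $L^\infty$. Hence $I_\omega$ is continuous on $H^1_r$, and we may assume that $u$ is smooth with compact support.

### Integrating over all intervals

On the set $\{0<\alpha<\beta\}$ consider the measure

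$$d\lambda=\frac{2\alpha}{(1+\beta)^2}\,d\alpha\,d\beta,\qquad\text{and put}\quad\sigma(r)=\frac r{1+r}.$$

For $x\le z$, the intervals $(\alpha,\beta)$ containing both $x$ and $z$ have $\lambda$-measure $x^2/(1+z)$. The cubic term of $J_{\alpha,\beta}$ equals $\langle\mathbf 1_{\{\alpha<x,\ z<\beta\}}\rangle$. So Fubini's theorem gives

$$\iint J_{\alpha,\beta}(u)\,d\lambda=\int\frac{r^2}{1+r}\,e(u)+\Big\langle\frac{x^2}{1+z}\Big\rangle. \tag{6}$$

Subtracting (6) from (2), we obtain the identity

$$\boxed{\ \frac1\pi I_{\omega_0}(u)=\iint J_{\alpha,\beta}(u)\,d\lambda+\int\sigma\,e(u)+D\ } \tag{7}$$

where

$$D=\Big\langle\frac{xy}{z(1+z)}\Big\rangle+\Big\langle\frac{x(y-x)}{1+z}\Big\rangle .$$

Both terms of $D$ are nonnegative, and the first equals $\int\sigma a^2u^2$.

The two marginals of $\lambda$ have densities $2\sigma(\alpha)$ and $\sigma(\beta)^2\le\sigma(\beta)$. Lemma 3 therefore gives $\iint J_{\alpha,\beta}(u)\,d\lambda\ge-3\int\sigma B(u)$. Set

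$$X=\int\sigma u'^2+D,\qquad M=\int\sigma u^2 .$$

The exponents $3$ and $p+1$ lie strictly between $2$ and $4$, so $3B(s)+F(s)s^2\le\frac18s^4+C_1s^2$. Thus (7) yields

$$\frac1\pi I_{\omega_0}(u)\ge X-\frac18\int\sigma u^4-C_1M. \tag{8}$$

### Absorbing the two negative terms

**Lemma 4.** *We have* (a) $\int\sigma u^4\le4X+2M$ *and* (b) $M\le CD^{1/3}$.

*Proof.* (a) Since $\sigma a=\frac1{2(1+r)}\int_0^rsu^2\,ds$, we have $\frac12\sigma u^2=(\sigma a)'+\frac{\sigma a}{1+r}$. Multiply by $u^2$, integrate by parts, and use $a\le a^2+1$:

$$\frac12\int\sigma u^4=\int\sigma\Big(-2auu'+\frac{au^2}{1+r}\Big)\le\int\sigma\big(u'^2+2a^2u^2+u^2\big)\le2X+M .$$

(b) The measure $d\nu=\sigma u^2\,dr$ has total mass $M$, and

$$D=\frac12\iiint_{0<x<y<z}\Big[\frac{1+x}z\cdot\frac{1+y}z+(1+x)\cdot\frac{1+y}z\cdot\frac{y-x}y\Big]d\nu(x)\,d\nu(y)\,d\nu(z).$$

For $j\ge0$ let $Q_j=\{r:2^j\le1+r<2^{j+1}\}$ and $\nu_j=\nu(Q_j)$.

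If $x,y,z\in Q_j$, the first term in the bracket is at least $\frac14$. If $x\in Q_i$ and $y,z\in Q_j$ with $j\ge i+2$, then $y>2x$, and the second term is at least $2^i/4$. The ordering $x<y<z$ contributes a factor $\frac16$ in the first case and $\frac12$ in the second. Hence

$$\nu_j^3\le48D\quad(j\ge0),\qquad\qquad \nu_i\nu_j^2\le2^{4-i}D\quad(j\ge i+2).$$

Put $s_i=\sup_{j\ge i}\nu_j$. These bounds give $s_i\le(48D)^{1/3}$ and $\min(\nu_i,s_{i+2})\le(2^{4-i}D)^{1/3}$. Also $\max(\nu_i,s_{i+2})\le s_i$. Adding the minimum and the maximum,

$$\nu_i\le s_i-s_{i+2}+(2^{4-i}D)^{1/3}.$$

Summing over $i$ gives $M\le s_0+s_1+\sum_{i\ge0}(2^{4-i}D)^{1/3}\le CD^{1/3}$. ∎

Insert Lemma 4 into (8) and use $D\le X$:

$$\frac1\pi I_{\omega_0}(u)\ge\frac12X-C_2X^{1/3}\ge\frac14X-C_3 .$$

By Lemma 4(b), $X\ge\int\sigma u'^2+C^{-3}M^3$. Since $\sigma\,dr=r\,dr/(1+r)$, this proves Theorem 2. ∎

## 4. Proof of Theorem 1

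We use throughout the relation

$$I_\omega(u)=I_{\omega_0}(u)+\tfrac12(\omega-\omega_0)\|u\|_2^2, \tag{9}$$

where norms are taken on $\mathbb R^2$.

**Lower bounds and coercivity.** By Theorem 2 and (9), $I_\omega$ is bounded from below for $\omega\ge\omega_0$. If $\omega>\omega_0$, they also show that $\|u\|_2$ is bounded on each sublevel set of $I_\omega$. The Gagliardo–Nirenberg inequality $\|u\|_{p+1}^{p+1}\le C\|u\|_2^2\|\nabla u\|_2^{p-1}$ gives

$$I_\omega(u)\ge\tfrac12\|\nabla u\|_2^2-C\|u\|_2^2\,\|\nabla u\|_2^{p-1}.$$

Since $p-1<2$, the norm $\|\nabla u\|_2$ is also bounded on each sublevel set. So $I_\omega$ is coercive.

**Test functions.** Let $w=w_{k_0}$ and $\mu=\int_{\mathbb R}w^2$. By (3) and (4), $\mu^2=6k_0/\gamma$ and

$$\int_{\mathbb R}e(w)=S(k_0)-(k_0-\omega_0)\mu=-\frac{k_0\mu}{2\gamma}=-\frac{\mu^3}{12}.$$

We evaluate (2) at $u_\rho(r)=w(r-\rho)$ and let $\rho\to\infty$. Since $e(w)$ is even and decays exponentially, the first term of (2) is $-\rho\mu^3/12+o(1)$.

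In the second term, shift all three variables by $\rho$. On the region $-\rho<x<y<z$ the kernel becomes

$$\frac{(\rho+x)(\rho+y)}{\rho+z}=\rho+\Big[x-(z-y)\frac{\rho+x}{\rho+z}\Big].$$

The summand $\rho$ contributes $\rho\mu^3/12+o(1)$. The bracket tends to $x+y-z$ and has absolute value at most $|x|+|y|+|z|$. By dominated convergence,

$$\lim_{\rho\to\infty}I_{\omega_0}(u_\rho)=\frac\pi2\iiint_{x<y<z}(x+y-z)\,w^2(x)w^2(y)w^2(z)\,dx\,dy\,dz .$$

The term $y$ integrates to zero, by the symmetry $(x,y,z)\mapsto(-z,-y,-x)$. Since $x-z<0$, the limit is finite and strictly negative.

Finally, $\|u_\rho\|_2^2=2\pi\rho\mu+o(1)\to\infty$. So $\inf I_{\omega_0}<0$ and $I_{\omega_0}$ is not coercive. By (9), $I_\omega(u_\rho)\to-\infty$ for every $\omega<\omega_0$. This completes the proof of Theorem 1. ∎

**Remark.** The functions $u_\rho$ also show that the weight in Theorem 2 has the optimal decay. In neither integral can $(1+|\xi|)^{-1}$ be replaced by a positive weight $g(|\xi|)$ with $rg(r)\to\infty$.

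## 5. The existence theorem

For completeness we deduce the second theorem of [2], following the standard argument given there. It concerns solutions $u\in H^1_r$ of

$$-\Delta u+\Big(\omega+a^2+\int_{|\xi|}^\infty a(s)u^2(s)\,ds\Big)u=|u|^{p-1}u. \tag{10}$$

**Corollary 5** ([2, Theorem 1.2]). *There exist $\bar\omega>\tilde\omega>\omega_0$ with the following properties.*

1. *For $\omega>\bar\omega$, equation (10) has only the zero solution.*
2. *For $\omega\in(\omega_0,\tilde\omega)$, it has at least two positive solutions: a global minimizer of $I_\omega$ and a mountain-pass solution.*
3. *For almost every $\omega\in(0,\omega_0)$, it has a positive solution.*

We use the mountain-pass theorem, Strauss's compact embedding $H^1_r\subset L^{p+1}$, and two published results.

- **Byeon–Huh–Seok [1].** The functional $N(u)=\int_{\mathbb R^2}a^2u^2\,d\xi$ is $C^1$ on $H^1_r$, and critical points of $I_\omega$ correspond to classical solutions of (10). If $u_n\rightharpoonup u$, then $N(u_n)\to N(u)$ and $N'(u_n)\varphi\to N'(u)\varphi$ for each $\varphi\in H^1_r$.
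- **Struwe's monotonicity trick, in Jeanjean's form [6, Theorem 1.1].** Let $\Phi,\Psi$ be $C^1$ functionals on a Banach space, with $\Phi$ coercive and $\Psi\ge0$. Suppose that $\Phi-\tau\Psi$ has mountain-pass geometry, with the same two endpoints, for all $\tau$ in an interval of positive numbers. Then for almost every such $\tau$ it has a bounded Palais–Smale sequence at the mountain-pass level.

*Proof.* For part 1, $(ra)'=\frac12ru^2$ gives $\frac12\int ru^4=-2\int r\,auu'\le\int r(u'^2+a^2u^2)$. So a solution satisfies

$$0=\frac1{2\pi}I_\omega'(u)u=\int r\big(u'^2+\omega u^2+3a^2u^2-|u|^{p+1}\big)\ge\int r\big(\omega u^2+\tfrac12u^4-|u|^{p+1}\big).$$

For all sufficiently large $\omega$ this forces $u=0$.

For parts 2 and 3, define $I_\omega^+$ by replacing $|u|^{p+1}$ with $u_+^{p+1}$. Then $I^+_\omega\ge I_\omega$ and $I^+_\omega(|u|)=I_\omega(u)$. Testing with $u_-$ and applying the strong maximum principle shows that nonzero critical points of $I_\omega^+$ are positive solutions of (10).

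Every bounded Palais–Smale sequence of $I^+_\omega$ has a convergent subsequence. Indeed, if $u_n\rightharpoonup u$, then by homogeneity

$$N'(u_n)(u_n-u)=6N(u_n)-N'(u_n)u\to0 .$$

The power term in $(I_\omega^+)'(u_n)(u_n-u)$ tends to zero by the compact embedding. Hence so does the quadratic term, and $u_n\to u$.

By Theorem 1, there is $v\ge0$ with $I_{\omega_0}(v)<0$. Choose $\tilde\omega>\omega_0$ with $I_{\tilde\omega}(v)<0$, and take $\bar\omega>\tilde\omega$ in part 1. By Sobolev's inequality, $I^+_\omega$ has a positive infimum on small spheres about $0$. So for $0<\omega<\tilde\omega$ it has mountain-pass geometry with endpoints $0$ and $v$.

If $\omega_0<\omega<\tilde\omega$, then $I_\omega^+$ is coercive and weakly lower semicontinuous, and it satisfies the Palais–Smale condition. It therefore has a minimizer at a negative level, which also minimizes $I_\omega$, and a mountain-pass critical point at a positive level. This proves part 2.

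For part 3, put $\tau=\omega^{(p-3)/2}$. Then

$$\omega^{-1}I^+_\omega\big(\sqrt\omega\,u(\sqrt\omega\,\cdot)\big)=\tfrac12\|u\|_{H^1}^2+\tfrac12N(u)-\frac\tau{p+1}\|u_+\|_{p+1}^{p+1}.$$

For all $\tau>\omega_0^{(p-3)/2}$, the right side has mountain-pass geometry with endpoints $0$ and $\omega_0^{-1/2}v(\omega_0^{-1/2}\,\cdot)$. The monotonicity trick and the compactness just proved give a nonzero critical point for almost every such $\tau$, and hence for almost every $\omega\in(0,\omega_0)$. ∎
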